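\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theoreme}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemme}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}

\begin{document}
\title[Gibbs dynamics of long range crystals]{The sharp uniqueness threshold for the Gibbs dynamics of long range anharmonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider infinite anharmonic crystals with bounded summable couplings and an on-site potential satisfying $|\nabla^2U|\lesssim\omega(U)^2$. If $\int^\infty dE/\omega(E)=\infty$, almost every initial datum has exactly one solution, and the Gibbs measure is invariant. If the integral converges, we construct a translation invariant crystal in this class which has, at every temperature, two stationary solutions with the same initial datum. Its potentials have polynomially bounded derivatives, and its couplings decay faster than any power.
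\\[0.4cm]
{\large R\'esum\'e.} Nous montrons qu'une condition de type Osgood sur la hessienne du potentiel est le seuil optimal pour l'unicit\'e de la dynamique d'\'equilibre des cristaux anharmoniques \`a longue port\'ee.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{LLL}, Lanford, Lebowitz and Lieb used the invariance of a Gibbs state under finite dimensional approximations to solve the equations of an infinite anharmonic crystal for almost every initial datum. Uniqueness is a separate matter. It is known for large classes of short range couplings, and for long range couplings when the force is globally Lipschitz. This paper treats long range couplings together with a force whose derivative grows polynomially. We find the exact rate of growth up to which the equilibrium dynamics is always deterministic. Beyond that rate, an error coming from spatial infinity can reach a fixed site in an arbitrarily short time. Apart from textbook facts, the only result used without proof is the existence of Gibbs measures for bounded interactions.

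\subsection{Presentation of the model}
Let $d,\nu\geq1$. A configuration is a family $z=(z_i)_{i\in\Z^d}$ with $z_i=(q_i,p_i)\in\R^\nu\times\R^\nu$. The space $\Omega$ of configurations carries the product topology. The formal Hamiltonian is
$$
H=\sum_i h(z_i)+\sum_i\sum_{k>0}V_k(q_i,q_{i+k}),\qquad h(q,p)=\tfrac12|p|^2+U(q),
$$
where $k>0$ refers to the lexicographic order. The equations of motion are
\begin{equation}\label{eq}
\begin{split}
\dot q_i&=p_i,\\
\dot p_i&=F_i(z)\equiv-\nabla U(q_i)-\sum_{k>0}\big(\nabla_1V_k(q_i,q_{i+k})+\nabla_2V_k(q_{i-k},q_i)\big).
\end{split}
\end{equation}
Fix a non-decreasing function $\omega:[0,\infty[\to[1,\infty[$ of at most polynomial growth. We assume that the potentials are $C^2$ and that, for some $r>0$,
\begin{gather}
C^{-1}(1+|q|)^r\leq U(q)\leq C(1+|q|)^r,\label{H1}\\
|\nabla^2U(q)|\leq C\omega(U(q))^2,\label{H2}\\
\sum_{k>0}\|V_k\|_{C^2}<\infty.\label{H3}
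\end{gather}
Here $\|\cdot\|_{C^j}$ is the supremum of the derivatives of order at most $j$. Each $F_i$ is then continuous on $\Omega$. A {\it solution} is a continuous map $\R\to\Omega$ whose coordinates satisfy (\ref{eq}). No growth condition in $i$ is imposed.

\subsection{The Gibbs measure}
For a finite set $B\subset\Z^d$, let $H_B$ be the sum of the terms of $H$ which involve a site of $B$. Let $\beta>0$. A probability measure $\mu$ on $\Omega$ is a {\it Gibbs measure} if, for every finite $B$, the conditional law of $(z_i)_{i\in B}$ given the other coordinates has density proportional to $e^{-\beta H_B}$. Such measures exist for every $\beta$, see \cite[Chapter~4]{Ge}. By (\ref{H3}), there is $A\geq1$ such that for every $i$ and every Borel set $\mathcal C\subset\R^{2\nu}$,
\begin{equation}\label{onesite}
A^{-1}\int_{\mathcal C}e^{-\beta h}\leq\mu\big(z_i\in\mathcal C\mid z_j,\ j\neq i\big)\leq A\int_{\mathcal C}e^{-\beta h}.
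\end{equation}
A {\it stationary solution} is a random solution whose law is invariant under time translations and whose value at time $0$ has law $\mu$.

\subsection{Finite dimensional approximations}
Following \cite{LLL}, we freeze $z_i$ for $i\notin B$ and solve (\ref{eq}) for $i\in B$. For fixed exterior coordinates this is the ODE with Hamiltonian $H_B$. Since $H_B$ is coercive, we obtain a global flow $\Phi_B(t)$ on $\Omega$, whose trajectories we call {\it partial solutions}. By Liouville's theorem and the conservation of $H_B$, this flow preserves the conditional laws above. Hence $\Phi_B(t)$ preserves $\mu$.

\subsection{Statement of the main results}
\begin{theoreme}\label{thm1}
Assume (\ref{H1})--(\ref{H3}) and
\begin{equation}\label{osgood}
\int_1^\infty\frac{dE}{\omega(E)}=\infty.
\end{equation}
Let $\mu$ be a Gibbs measure. For $\mu$ almost every $z$, there is exactly one solution $\Phi(\cdot)z$ with initial datum $z$. It is the limit of $\Phi_B(\cdot)z$ as $B\uparrow\Z^d$, and $\Phi(t)$ preserves $\mu$ for every $t$.
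\end{theoreme}

Our main result is the converse. Let $\mathcal D\subset L^2(\mu)$ be the span of the smooth compactly supported functions of finitely many $z_i$. The Liouville operator is defined on $\mathcal D$ by
$$
\mathcal Lf=\sum_i\big(p_i\cdot\nabla_{q_i}f+F_i\cdot\nabla_{p_i}f\big).
$$

\begin{theoreme}\label{thm2}
Let $d\geq1$ and $\nu=2$, and suppose that the integral in (\ref{osgood}) converges. There exist smooth potentials satisfying (\ref{H1}) with $r=2$, (\ref{H2}), and
\begin{equation}\label{tempered}
|\nabla^jU(q)|\leq C_j(1+|q|)^{C_j},\qquad\|V_k\|_{C^j}\leq C_{j,s}|k|^{-s}\qquad\text{for all }j,s,
\end{equation}
such that the following holds for every $\beta>0$ and every Gibbs measure $\mu$.
\begin{itemize}
\item There are two stationary solutions $z,z'$, on the same probability space, such that almost surely $z(0)=z'(0)$ and $z(t)\neq z'(t)$ for all $t\in]0,1]$. In particular, $\mu$ almost every initial datum has more than one solution.
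\item For every $t\in]0,1]$, the maps $\Phi_{[-N,N]^d}(t)$ do not converge in $\mu$ measure as $N\to\infty$.
\item The operator $\mathcal L$ is not essentially skew-adjoint on $\mathcal D$.
\end{itemize}
\end{theoreme}

Thus the condition $|\nabla^2U|\lesssim U^\kappa$ guarantees uniqueness if and only if $\kappa\leq2$. The couplings in Theorem~\ref{thm2} can be taken as small as we wish. By (\ref{onesite}) and (\ref{tempered}), every derivative of $F_i$ belongs to every $L^p(\mu)$, $p<\infty$, uniformly in $i$. So regularity of the force which would be far more than enough for the DiPerna--Lions theory \cite{DL} in finite dimension does not give uniqueness here. The decay of the couplings cannot be improved to an exponential one, by Proposition~\ref{short}.

For short range anharmonic crystals we refer to \cite{LLL,MPPT,BCDM,BM}, and for long range couplings with Lipschitz forces to \cite{RS,NV,KV}. Essential skew-adjointness of the Liouville operator of an infinite system was proved in \cite{MPP}, for a one dimensional gas with hard cores. The proof of Theorem~\ref{thm1} is an argument of Yudovich type \cite{Yu}. It is close to those of Bourgain \cite{Bo} and Bringmann--Staffilani \cite{BS} for the Gibbs measure of the defocusing Schr\"odinger equation on the line. In \cite{BS} a Gronwall rate $(\log R)^{2(p-1)/(p+3)}$ competes with an error which is a power of $R$, and this gives the restriction $p\leq5$. Theorem~\ref{thm2} shows that, for lattice systems, the corresponding restriction is a real one. It does not decide the case $p>5$ of that equation. Our potentials are built for the purpose, and we do not know whether they can be taken polynomial.

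The mechanism behind Theorem~\ref{thm2} is Lorenz's cascade of errors \cite{Lo}. It was realized rigorously by Mailybaev and Raibekas \cite{MR} in a multi-scale system of cat maps whose time scales are prescribed to decrease geometrically. We also mention the recent work \cite{HWX}, where a uniqueness condition on velocity moments is shown to be sharp for the Vlasov--Poisson system. In our system all the oscillators are identical, and the hierarchy of time scales is supplied by the large deviations of the Gibbs measure. Roughly speaking, oscillators of energy $E$ are found at distance $e^{CE}$ from each other. They exchange signals of size $e^{-CE}$, and they can amplify such a signal to a macroscopic size in time $E/\omega(E)$. The sum of these times over dyadic $E$ is comparable to the integral in (\ref{osgood}).

\subsection{Structure of the paper and notation}
Theorem~\ref{thm1} is proved in Section~2. In Section~3 we define the potentials of Theorem~\ref{thm2}. Section~4 describes how one oscillator receives and amplifies a signal. Section~5 shows that, with high probability, an error passes from each energy level to the one below. The proof of Theorem~\ref{thm2} is completed in Section~6. The last section deals with exponentially decaying couplings and with unbounded couplings.

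The constants $c,C$, and those implicit in $O(\cdot)$, may change from line to line. They never depend on the site or on the level $n$ introduced below.

\section{Proof of Theorem~\ref{thm1} (uniqueness and invariance)}
\subsection{Compactness}
The next lemma does not use (\ref{osgood}).
\begin{lemme}\label{compact}
Every solution and every partial solution satisfies
\begin{equation}\label{energy}
h(z_i(t))^{1/2}\leq h(z_i(0))^{1/2}+C|t|.
\end{equation}
The solutions and partial solutions with data in a compact subset of $\Omega$ form a relatively compact subset of $C(\R;\Omega)$. A limit of solutions, or of partial solutions with $B\uparrow\Z^d$, is a solution.
\end{lemme}
\begin{proof}
The total pair force on a site is bounded, so $|\frac{d}{dt}h(z_i)|\leq C|p_i|\leq Ch(z_i)^{1/2}$. This gives (\ref{energy}). Hence $z_i$ and $\dot z_i$ are locally bounded in terms of $z_i(0)$, and the Arzel\`a--Ascoli theorem applies. The integral form of (\ref{eq}) passes to the limit because $F_i$ is continuous.
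\end{proof}

\subsection{End of the proof of Theorem~\ref{thm1}}
By Lemma~\ref{compact}, every $z\in\Omega$ is the initial datum of some solution. Let $a_i(t,z)$ and $b_i(t,z)$ be the suprema of $|q_i(t)-q_i'(t)|$ and $|p_i(t)-p_i'(t)|$ over all pairs of solutions with datum $z$. By the same lemma, they are upper semicontinuous in $z$ and continuous in $t$. Fix $t^*>0$ and set
$$
a(t)=\sup_i\int a_i(t,z)\,d\mu(z),\qquad b(t)=\sup_i\int b_i(t,z)\,d\mu(z).
$$
These functions are bounded on $[0,t^*]$, by (\ref{onesite}) and (\ref{energy}), and they vanish at $t=0$.

Let $t\in[0,t^*]$. If $h(z_i)\leq2^n$, then (\ref{energy}) and (\ref{H1}) give $U\leq C_12^n$ on the segment $[q_i(t),q_i'(t)]$. Setting $\varpi_n=\omega(C_12^n)$, we get
$$
|\nabla U(q_i(t))-\nabla U(q_i'(t))|\leq C\varpi_n^2\,a_i(t,z).
$$
If $h(z_i)>2^n$, we bound the left hand side by $Ch(z_i)^C$. By (\ref{onesite}), this case contributes at most $Ce^{-\beta2^n/2}$ to the integral. The pair forces contribute at most $Ca(t)$, by (\ref{H3}). Thus, for $0\leq t_0\leq t\leq t^*$,
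\begin{equation}\label{ab}
a(t)\leq a(t_0)+\int_{t_0}^tb,\qquad b(t)\leq b(t_0)+C\int_{t_0}^t\big(\varpi_n^2a+e^{-\beta2^n/2}\big).
\end{equation}
Gronwall's lemma, applied to $\varpi_na+b$, yields
$$
(a+b)(t)\leq\big(\varpi_n(a+b)(t_0)+Ce^{-\beta2^n/2}\big)e^{C_2\varpi_n(t-t_0)}.
$$
Put $\sigma_n=\beta2^n/(16C_2\varpi_n)$. Since $\omega$ grows at most polynomially, for all large $n$ we have the implication
$$
(a+b)(t_0)\leq e^{-\beta2^n/2}\ \Longrightarrow\ a+b\leq e^{-\beta2^{n-1}/2}\ \text{ on }[t_0,t_0+\sigma_n]\cap[0,t^*].
$$
By (\ref{osgood}) and the monotonicity of $\omega$, we have $\sum\sigma_n=\infty$. Given a large $m$, choose $n$ with $\sigma_{m+1}+\dots+\sigma_n\geq t^*$. Starting from $t_0=0$, apply the implication for $n,n-1,\dots,m+1$. We obtain $a+b\leq e^{-\beta2^m/2}$ on $[0,t^*]$. Hence $a=b=0$. Negative times are treated in the same way, and almost sure uniqueness follows.

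When the solution with datum $z$ is unique, it is the only limit point of $\Phi_B(\cdot)z$, so these partial solutions converge to it. The invariance of $\mu$ under $\Phi_B(t)$ passes to the limit by dominated convergence.\qed

\section{Construction of the potentials}
In Sections 3--6 we assume that $\int_1^\infty dE/\omega(E)<\infty$ and that $\nu=2$. We write $q=(x,y)$ and $p=(p_x,p_y)$. Only the couplings $V_k$ with $k$ on the first coordinate axis will be non-zero. We only look at sites on that axis, and we identify them with integers.

\subsection{The parameters}
Set $T_n=4^n$, $y_n=2^n$ and $\omega_n=\min(\omega(T_n),T_n^2)$. Then $\sum T_n/\omega_n<\infty$. Choose a non-decreasing sequence of positive integers $L_n\to\infty$, with $L_n\leq n$ and $L_{n+1}\leq2L_n$, which grows so slowly that $\sum L_n^2T_n/\omega_n<\infty$. Define
\begin{gather*}
\lambda_n=\omega_n/L_n^2,\qquad\tau_n=T_n/\lambda_n,\qquad t_n=4\sum_{j\geq n}\tau_j,\\
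R_n=\big\lceil\exp(T_n\sqrt{\log L_n})\big\rceil,\qquad\rho_n=(2L_n)^{-T_n},\qquad\eta_n=5^{-T_n}.
\end{gather*}
Observe that $t_n\to0$. We only use levels $n\geq n_0$, where $n_0$ is large and independent of $\beta$. In particular,
$$
t_n\leq\tfrac12,\qquad T_n\leq\lambda_n\leq T_n^2,\qquad4R_n\leq R_{n+1}.
$$
For any fixed $C$, and $n$ large enough, we also have
\begin{equation}\label{scales}
e^{CT_n}\leq R_n,\qquad\rho_n\leq R_{n+1}^{-C}.
\end{equation}
When the level $n$ is fixed, we write $T,L,\lambda,\tau,\rho$ for the quantities of index $n$, while $R$ stands for $R_{n+1}$. We also use the rescaled variables
$$
X=\lambda^2x,\qquad Y=\lambda(y-y_n),\qquad P=\lambda p_x.
$$
Fix three smooth functions on $\R$. The function $\chi\geq0$ has compact support in $]0,1[$ and integral $1$. The function $\zeta$ takes values in $[0,1]$, has compact support in $]-2,2[$, and equals $1$ on $[-1,1]$. The function $\theta$ has period $1$, and $\theta(X)=-X^2/2$ for $|X|\leq1/3$.

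\subsection{The on-site potential}
Let $\sigma:\R^2\to[0,1]$ be smooth, supported in $[-4,4]^2$, and equal to $1$ on $[-3,3]^2$. Set
$$
U_0(q)=1+|q|^2+\sum_{n\geq n_0}\sigma\big(q-(0,y_n)\big)(T_n-|q|^2).
$$
Thus $U_0=1+T_n$ on the square $Z_n=[-3,3]\times[y_n-3,y_n+3]$. In this square we place the {\it amplifier}
$$
W_n(q)=\lambda^{-2}L\,\zeta(x)\,\theta(X)\,c_n(Y),\qquad c_n(Y)=\sum_{j=1}^TL^2\chi\big(L^2(Y-j)\big),
$$
which is supported in $1<Y<T+1$. We define $U=U_0+\sum_{n\geq n_0}W_n$.

\subsection{The couplings}
The {\it exit region} of level $n$ is
$$
O_n=\{|x|\leq1,\ Y\geq T+2,\ y\leq y_n+2\}.
$$
Let $\psi_n(y)\in[0,1]$ be smooth, supported in $\{Y>T+1,\ y<y_n+3\}$, equal to $1$ on $\{Y\geq T+2,\ y\leq y_n+2\}$, and such that $\psi_n^{(j)}=O(\lambda^j)$. Set $v_n(q)=x\zeta(x)\psi_n(y)$. Then $|v_n|\leq2$, $|\nabla v_n|\leq C\lambda_n$, and $v_n=x$ on $O_n$.

Next, let $D_n=]R/2,2R]\cap\Z$. These sets are pairwise disjoint. For $k\in D_n$ put
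\begin{gather*}
K=\lceil6\log R\rceil,\qquad w=R^{-20},\qquad\varepsilon=10^{-4}\rho R/\lambda,\\
h_k=k+4Rk^2,\qquad H_k=KR^{10}h_k\in[R^{10},R^{14}],\\
\Gamma_k(x)=\lambda^{-2}\zeta(X)e^{-KX}\,\frac{\sin(2\pi H_kX)}{2\pi H_k},
\end{gather*}
and define
\begin{equation}\label{Vk}
V_k(q,q')=\frac{\varepsilon}{w}\,\chi\Big(\frac{y_n-y}{w}\Big)\Gamma_k(x)\,v_{n+1}(q').
\end{equation}
All the other $V_k$ are zero. The thin rectangle $\{|X|<2,\ y_n-w<y<y_n\}$ is the {\it gate} of level $n$. An oscillator moving upwards in $Z_n$ meets first the gate, then the amplifier, then the exit region. While it is in the gate, it feels the oscillators which are in the support of $v_{n+1}$.

\begin{lemme}\label{potentials}
These potentials satisfy (\ref{H1}) with $r=2$, (\ref{H2}), (\ref{H3}) and (\ref{tempered}). Moreover:
\begin{enumerate}
\item an oscillator which is outside all the gates and all the supports of the $v_n$ neither feels nor exerts any pair force;
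\item the total pair force on an oscillator in the support of $v_n$ is at most $1/R_n$.
\end{enumerate}
\end{lemme}
\begin{proof}
We have $U_0\approx1+|q|^2$, and the derivatives of $U_0$ of positive order are $O(1+|q|)$. Since $\omega$ is monotone and $1/\omega$ is integrable, $\omega(E)\geq cE$. Next, $|W_n|\leq CL^3\lambda^{-2}\leq1/2$, so $U\geq T_n$ on $Z_n$. The three second derivatives of $W_n$ are $O(\lambda^2L^3)$, $O(\lambda L^5)$ and $O(L^7)$. Hence they are $O(\omega_n^2)$, which gives (\ref{H2}). The derivatives of $W_n$ of order $j$ are bounded by $C_jT_n^{C_j}$, and $|q|^2\approx T_n$ on $Z_n$.

For $k\in D_n$ we have $k\leq2R$ and $\|V_k\|_{C^j}\leq C_j\rho R^{C_j}$. By (\ref{scales}), this gives (\ref{tempered}), (\ref{H3}), and $\sum_{k\in D_n}\|V_k\|_{C^1}\leq1/R_{n+1}$. The last bound implies (2). Assertion (1) is clear from (\ref{Vk}).
\end{proof}

\section{Local analysis for one oscillator}
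In this section $z(t)$ and $z'(t)$ are two partial solutions, possibly for different sets $B$. We say that the site $i$ is {\it $n$-separated} if, for all $t\in[t_n,1]$,
$$
q_i(t)\in O_n,\qquad q_i'(t)\in O_n,\qquad|\dot x_i(t)-\dot x_i'(t)|\geq\eta_n.
$$
The level $n$ is now fixed.

\subsection{The amplifier}
For $0\leq Y\leq T+1$ and $|x|\leq1$ there is no pair force, so $E=\frac12|p|^2+W_n$ is conserved. As long as $p_y>0$, we may use $Y$ as time. The state of the oscillator is then $\xi=(X,P,E)$, and
\begin{equation}\label{Y}
\frac{dX}{dY}=uP,\qquad\frac{dP}{dY}=-uL\theta'(X)c_n(Y),
\end{equation}
where $u=1/p_y=(2E-\lambda^{-2}P^2-2W_n)^{-1/2}$. We use the norm $\|\xi\|=\max(|X|,|P|,L|E|)$, and $\delta$ denotes the difference between two states. Let $S_0$ be the map from $Y=0$ to $Y=1$. Let $S$ be the map from $Y=j$ to $Y=j+1$, which is the same for all $1\leq j\leq T$. For integers $|m|\leq LT$, set
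\begin{align*}
Q_m&=\{|X-m|\leq0.3,\ |P|\leq L/8,\ |E-\tfrac12|\leq3/L\},\\
Q_m^*&=\{|X-m|\leq1/4,\ |P|\leq L/10,\ |E-\tfrac12|\leq2/L\}.
\end{align*}

\begin{lemme}\label{step}
The map $S(X,P,E)=(X_1,P_1,E)$ is defined on $Q_m$. Along the way $p_y=1+O(1/L)$ and $|P|\leq L/2$. Moreover $|X_1-X|\leq L$ and
$$
P_1=P+L(X-m)+O(1).
$$
For two points of the same $Q_m$,
\begin{equation}\label{diff}
\delta X_1=L\,\delta X+O(\|\delta\xi\|),\qquad\delta P_1=L\,\delta X+O(\|\delta\xi\|).
\end{equation}
\end{lemme}
\begin{proof}
Recall that $\lambda\geq4^L$. As long as $|P|\leq L$, we have
$$
u=1+O(1/L),\qquad\partial_Eu=O(1),\qquad|\partial_Xu|+|\partial_Pu|=O(L^3\lambda^{-2}).
$$
The function $c_n$ has integral $1$ on $[j,j+L^{-2}]$ and vanishes on the rest of $[j,j+1]$. By a continuity argument, on the first interval $X$ moves by $O(1/L)$, so that $-\theta'(X)=X-m$, and $|P|\leq L/2$. Integrating (\ref{Y}) gives the claims about $X_1$ and $P_1$. In particular $|x|\leq1$ throughout.

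Now consider a solution of the linearized equations whose initial value has norm $1$, and let $\delta X_0$ be the first component of that value. On the first interval,
$$
\frac{d\,\delta X}{dY}=u\,\delta P+P\,\delta u,\qquad\frac{d\,\delta P}{dY}=Lc_n\big(u\,\delta X+(X-m)\delta u\big).
$$
As long as $|\delta X|\leq2$ and $|\delta P|\leq3L$, we have $\delta u=O(1/L)$. Therefore $\delta X=\delta X_0+O(1/L)$ on this interval, the two bounds persist, and at its end $\delta P=L\delta X_0+O(1)$. On the second interval $\delta P$ is constant and $\delta X$ increases by $\delta P+O(1)$. This proves (\ref{diff}) for the differential of $S$. Since $Q_m$ is convex, it holds for finite differences.
\end{proof}

Call a difference {\it horizontal} if $\|\delta\xi\|\leq2|\delta X|$, and {\it vertical} if $|\delta X|+L|\delta E|\leq|\delta P|/10$. By (\ref{diff}), $S$ is $2L$-Lipschitz on $Q_m$. It maps horizontal differences to horizontal differences, and for these
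\begin{equation}\label{expand}
\delta X_1/\delta X\geq L/2,\qquad\delta P_1/\delta X\geq L/2.
\end{equation}
On $\{|P|\leq2,\ |E-\frac12|\leq3/L\}$ we have $S_0(X,P,E)=(X+uP,P,E)$. The difference of the new $X$ coordinates is $\delta X+\delta P+O(\|\delta\xi\|/L)$. Hence $S_0$ is $3$-Lipschitz. It maps a vertical difference to a horizontal one whose $X$ component has modulus at least $|\delta P|/2$.

The next statement shows that many orbits stay in the expanding region for all $T$ steps. The counting is the usual one for the standard map with a large parameter, as in \cite{AA}.

\begin{proposition}\label{amplifier}
Let $|X_0|\leq1/2$, $1\leq p_y\leq1+1/L$ and $|\kappa|\leq1/10$. For $|P|\leq1$ set
$$
\xi(P)=\Big(X_0,\ P+\kappa,\ \frac{p_y^2}2+\frac{P^2}{2\lambda^2}\Big).
$$
Let $G(X_0,p_y,\kappa)$ be the set of $P$ such that $S^jS_0\xi(P)\in\bigcup_mQ_m^*$ for $0\leq j<T$. This set has measure at least $25^{-T}$.

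Suppose that $P\in G(X_0,p_y,\kappa)$. Suppose that, in $z$ and in $z'$, the oscillator $i$ is not frozen and crosses $Y=0$ upwards at some time in $[0,t_n-2\tau]$. Assume that its two states at the crossing are within $\rho/100$ of $\xi(P)$, and that their difference is vertical with $|\delta P|\geq10^{-5}\rho$. Then $i$ is $n$-separated.
\end{proposition}
\begin{proof}
Call a curve {\it full} if it lies in some $Q_m^*$, its chords are horizontal, and its $X$ projection is all of $[m-\frac14,m+\frac14]$. The chords of $\xi(\cdot)$ are vertical. Along $S_0\xi(\cdot)$ the coordinate $X$ runs from below $-1/4$ to above $1/4$. So this curve contains a full curve in $Q_0^*$.

Consider the image under $S$ of a full curve. By Lemma~\ref{step} and (\ref{expand}), $X_1$ and $P_1$ increase along it, and $P_1$ runs from below $-L/10$ to above $L/10$. Its chords are horizontal, so the arc where $|P_1|\leq L/10$ has an $X$ projection of length at least $L/10$. This arc contains at least $L/12$ disjoint full curves. Each step moves $X$ by at most $L$, so the condition $|m|\leq LT$ is never violated. After $T-1$ steps we have at least $(L/12)^{T-1}$ disjoint full curves. By the Lipschitz bounds, each comes from an interval of values of $P$ of length at least $\frac16(2L)^{1-T}$. These intervals lie in $G$, and their total length is at least $\frac16\,24^{1-T}\geq25^{-T}$.

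For the second assertion, recall that $\rho=(2L)^{-T}$. By induction on $j<T$, the images of the two states under $S^jS_0$ are within $3(2L)^j\rho/100<0.05$ of $S^jS_0\xi(P)$. So they lie in the same $Q_m$, and their difference is horizontal. By (\ref{expand}), the two values of $p_x$ at $Y=T+1$ differ by at least
$$
\lambda^{-1}(L/2)^T\cdot\tfrac12\,10^{-5}\rho=\tfrac12\,10^{-5}\lambda^{-1}4^{-T}\geq2\eta_n.
$$
At that point $|x|\leq2LT\lambda^{-2}$, $|p_x|\leq L/\lambda$ and $p_y=1+O(1/L)$. From then on, as long as the oscillator is in $Z_n$ with $Y\geq T+1$, the force on it is at most $1/R_n\leq\eta_n/2$, by Lemma~\ref{potentials} and (\ref{scales}). Hence in both partial solutions it enters $O_n$ less than $2\tau$ after crossing $Y=0$, and it stays there until time $1$. Up to that time each of the two values of $p_x$ changes by at most $\eta_n/2$.
\end{proof}

\subsection{The gate}
\begin{lemme}\label{gate}
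Consider a partial solution in which the site $i$ is not frozen, and $h(z_{i+k}(0))\leq R$ for all $k\in D_n$. Suppose that at a time $s\in[0,1]$ the oscillator $i$ is at $(x,y_n-w)$ with momentum $(p_x,p_y)$, where
$$
1\leq p_y\leq1+1/L,\qquad P=\lambda p_x\in[-1,1],\qquad X_0\equiv\lambda^2(x+wp_x/p_y)\in[0,\tfrac12].
$$
Then it reaches $Y=0$ before time $s+2w$, in a state within $\rho/R$ of the point $\xi(P)$ of Proposition~\ref{amplifier} corresponding to
\begin{equation}\label{kappa}
\kappa=-\frac{\lambda\varepsilon}{p_y}\,e^{-KX_0}\sum_{k\in D_n}\cos(2\pi H_kX_0)\,v_{n+1}(q_{i+k}(s)).
\end{equation}
Moreover $|\kappa|\leq1/10$.
\end{lemme}
\begin{proof}
In the gate, the oscillator moves in the time dependent potential
$$
\mathcal G=\frac{\varepsilon}{w}\chi\Big(\frac{y_n-y}{w}\Big)g(t,x),\qquad g(t,x)=\sum_{k\in D_n}\Gamma_k(x)v_{n+1}(q_{i+k}(t)).
$$
By (\ref{energy}), the oscillators $i+k$ have speed $O(R^{1/2})$. The numbers $\lambda_n,\lambda_{n+1},K$ are $R^{o(1)}$, and the sum has at most $2R$ terms. For $-1/K\leq X\leq1$ we therefore have
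\begin{gather*}
|g|\leq CR^{-9},\qquad|\partial_tg|\leq R^{-8},\qquad|\partial_xg|\leq CR,\\
|\partial_x^2g|\leq R^{16},\qquad|\partial_t\partial_xg|\leq R^2.
\end{gather*}
During a time $2w$, the momentum changes by $O(\varepsilon R^{11})$. By (\ref{scales}), this is smaller than any given power of $1/R$. Hence the crossing takes less than $2w$, and $x$ stays within $3w$ of $x_0=\lambda^{-2}X_0$. In particular $X$ stays in $[-1/K,1]$.

At the exit, $x=x_0+O(w\varepsilon R^{11})=x_0+O(\varepsilon R^{-9})$. The quantity $\frac12|p|^2+\mathcal G$ has changed by $\int\partial_t\mathcal G\,dt=O(\varepsilon R^{-8})$, and $\mathcal G$ vanishes at both ends. Taking $y$ as the variable of integration, we find that $p_x$ has changed by
$$
-\frac{\varepsilon}{p_y}\big(\partial_xg(s,x_0)+O(wR^{16}+\varepsilon R^{12})\big)=\frac\kappa\lambda+O(\varepsilon R^{-4}).
$$
Here we used $\Gamma_k'(x_0)=e^{-KX_0}\cos(2\pi H_kX_0)+O(R^{-10})$. Since $\lambda\varepsilon=10^{-4}\rho R$, the errors on $X$, $P$ and $LE$ are all less than $\rho/R$. Finally $|\kappa|\leq4R\lambda\varepsilon\leq1/10$.
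\end{proof}

\subsection{A lower bound for the signal}
Many oscillators contribute to (\ref{kappa}), and we have no information on most of them. The frequencies $h_k$ form a Sidon set of Erd\H os--Tur\'an type \cite{ET}, and this prevents cancellations. The factor $e^{-KX}$ allows the signal to be brought to the right size.

\begin{lemme}\label{sidon}
Let $\alpha\in\R^{D_n}$ have Euclidean norm $|\alpha|\in[R^{-1},R]$. The set $J(\alpha)$ of $X\in[0,\frac12]$ such that
$$
\frac1{6R}\leq e^{-KX}\Big|\sum_{k\in D_n}\alpha_k\cos(2\pi H_kX)\Big|\leq\frac{22}R
$$
has measure at least $1/(64K)$.
\end{lemme}
\begin{proof}
Suppose that $h_k+h_l=h_{k'}+h_{l'}$. Then $k+l$ and $k'+l'$ are congruent modulo $4R$ and belong to $]R,4R]$, so they are equal. Thus $k^2+l^2=k'^2+l'^2$, and $\{k,l\}=\{k',l'\}$.

Let $\ell=\lfloor\log(R|\alpha|)\rfloor$ and $I=[\ell/K,(\ell+1)/K]\subset[0,\frac12]$. Let $X$ be uniformly distributed on $I$, and set $f=\sum\alpha_ke^{2\pi iH_kX}$. The $H_k$ are distinct positive multiples of $K$, so
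$$
\E(\mathrm{Re}f)^2=|\alpha|^2/2,\qquad\E|f|^4\leq2|\alpha|^4.
$$
By the Paley--Zygmund inequality, $|\mathrm{Re}f|\geq|\alpha|/2$ with probability at least $1/32$. By Chebyshev's inequality, $|\mathrm{Re}f|>8|\alpha|$ with probability at most $1/128$. It remains to note that $1/(eR)\leq e^{-KX}|\alpha|\leq e/R$ on $I$.
\end{proof}

\section{Propagation of the error through the levels}
We now fix $\beta$ and a Gibbs measure $\mu$. In this section, constants may depend on $\beta$. Set
$$
B_M=[-2R_M,2R_M]^d\cap\Z^d,\qquad\Lambda_n=]R_n,2R_n]\cap\Z.
$$
For an initial datum $z^0$ of law $\mu$, we compare
$$
z(t)=\Phi_{B_M}(t)z^0\qquad\text{and}\qquad z'(t)=\Phi_{B_{M+1}}(t)z^0.
$$
Let $A_n^M$ be the event that $\Lambda_n$ contains an $n$-separated site.

\begin{proposition}\label{cascade}
There is $n_1$ such that $\mu(A_n^M)\geq1-2e^{-n}$ whenever $n_1\leq n\leq M$.
\end{proposition}

The proposition follows by adding up the estimates of the next two lemmas.

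\subsection{Creation of the error at the boundary}
\begin{lemme}\label{top}
For $M$ large, $\mu(A_{M+1}^M)\geq1-e^{-M-1}$.
\end{lemme}
\begin{proof}
Put $n=M+1$. The sites of $\Lambda_n$ are frozen in $z$ and move in $z'$. Suppose that one of them has an initial datum with
$$
|x|\leq\tfrac14,\qquad y_n+1\leq y\leq y_n+\tfrac32,\qquad\tfrac14\leq p_x\leq\tfrac12,\qquad|p_y|\leq\tfrac14.
$$
By Lemma~\ref{potentials}, in $z'$ it stays in $O_n$ on $[0,1]$, with $\dot x\geq1/5$. So it is $n$-separated. By (\ref{onesite}), each site has such a datum with conditional probability at least $e^{-CT_n}$. The probability that none does is at most $(1-e^{-CT_n})^{R_n}$, and we conclude by (\ref{scales}).
\end{proof}

\subsection{From one level to the next}
\begin{lemme}\label{down}
For $n$ large and all $M\geq n$, we have $\mu(A_{n+1}^M\setminus A_n^M)\leq e^{-n}$.
\end{lemme}
\begin{proof}
{\bf Step 1: the candidates.}
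Divide $[t_{n+1},t_{n+1}+\tau[$ into $N=30^T$ consecutive half-open intervals $I_1,\dots,I_N$ of equal length. Let $\mathcal C_r$ be the set of data $(x,y,p_x,p_y)$ such that
$$
|x|\leq1,\qquad|p_x|\leq\frac1\lambda,\qquad1\leq p_y\leq1+\frac1L,\qquad\frac{y_n-w-y}{p_y}\in I_r.
$$
These sets are disjoint. On them $h\leq T+3$, and each has volume at least $\tau/(\lambda LN)\geq e^{-CT}$. By (\ref{onesite}) and (\ref{scales}), outside an event of probability
$$
N(1-e^{-CT})^{R_n}\leq e^{-n}/3,
$$
every $\mathcal C_r$ contains the datum of some site of $\Lambda_n$. We work on the event where this holds. Let $i_r$ be the smallest such site, and let $s_r\in I_r$ be the corresponding value of $(y_n-w-y)/p_y$.

Let $u_r$ be the initial value of $(x,p_x)$ at the site $i_r$. Let $\mathcal F_0$ be generated by $i_1,\dots,i_N$ and by all the initial coordinates other than $u_1,\dots,u_N$. Let $\mathcal F_r$ be generated by $\mathcal F_0$ and $u_1,\dots,u_r$. The event that $i_1,\dots,i_N$ take given values involves the $u_r$ only through the conditions $u_r\in[-1,1]\times[-1/\lambda,1/\lambda]$. On $\mathcal C_r$ the potential $U$ is constant and all the couplings vanish. By the Gibbs property, the $u_r$ are therefore independent given $\mathcal F_0$, with density proportional to $e^{-\beta p_x^2/2}$ on this rectangle.

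\smallskip
{\bf Step 2: the trials.}
By Lemma~\ref{potentials}, in both $z$ and $z'$ the oscillator $i_r$ moves freely on $[0,s_r]$, and it exerts no force on the others. At time $s_r$ it reaches $y=y_n-w$. Since $s_1<\dots<s_N$, uniqueness for ODEs shows that on $[0,s_r]$ the motion of the sites outside $\Lambda_n$ does not depend on $u_r,\dots,u_N$. The sites $i_r+k$ with $k\in D_n$ lie in $]R/2,3R]$, which does not meet $\Lambda_n$. Hence their positions at time $s_r$ are $\mathcal F_{r-1}$ measurable, and so is the vector
$$
\alpha^r=\big(v_{n+1}(q_{i_r+k}(s_r))-v_{n+1}(q'_{i_r+k}(s_r))\big)_{k\in D_n}.
$$
Note that $|\alpha^r|\leq4\sqrt{2R}\leq R$.

Let $\mathcal B\in\mathcal F_0$ be the event that $h(z_j^0)\leq R$ for all $j\in]R/2,3R]$. By (\ref{onesite}), it fails with probability at most $CRe^{-\beta R/2}\leq e^{-n}/3$. We call the trial $r$ {\it admissible} if $\mathcal B$ holds and $|\alpha^r|\geq1/R$. This is an event of $\mathcal F_{r-1}$.

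Let $(X_0,P)$ be the quantities of Lemma~\ref{gate} for the site $i_r$ at time $s_r$. In terms of $u_r=(x,p_x)$,
$$
X_0=\lambda^2\big(x+(s_r+w/p_y)p_x\big),\qquad P=\lambda p_x.
$$
So the conditional density of $(X_0,P)$ given $\mathcal F_{r-1}$ is at least $c\lambda^{-2}$ on $[0,\frac12]\times[-1,1]$. Let $\kappa(X_0)$ and $\kappa'(X_0)$ be given by (\ref{kappa}) for $z$ and $z'$ respectively. They are $\mathcal F_{r-1}$ measurable functions of $X_0$. We call an admissible trial {\it successful} if
$$
X_0\in J(\alpha^r)\qquad\text{and}\qquad P\in G(X_0,p_y,\kappa(X_0)).
$$
This is an event of $\mathcal F_r$. By Lemma~\ref{sidon}, Proposition~\ref{amplifier} and Fubini's theorem, an admissible trial is successful with conditional probability, given $\mathcal F_{r-1}$, at least
$$
c\lambda^{-2}(64K)^{-1}25^{-T}\geq26^{-T}.
$$

\smallskip
{\bf Step 3: a successful trial gives a separated site.}
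If the trial $r$ is successful, the definitions of $J(\alpha^r)$ and $\varepsilon$ give
$$
1.5\cdot10^{-5}\rho\leq|\kappa(X_0)-\kappa'(X_0)|\leq22\cdot10^{-4}\rho.
$$
Apply Lemma~\ref{gate} to $z$ and to $z'$. In both, the oscillator $i_r$ crosses $Y=0$ before time $s_r+2w\leq t_n-2\tau$. Its two states are within $\rho/100$ of the point $\xi(P)$ associated with $\kappa(X_0)$. Their difference satisfies
$$
|\delta P|\geq10^{-5}\rho,\qquad|\delta X|+L|\delta E|\leq4\rho/R,
$$
so it is vertical. By Proposition~\ref{amplifier}, $i_r$ is $n$-separated, and $A_n^M$ holds.

\smallskip
{\bf Step 4: almost all the trials are admissible.}
Suppose that $\mathcal B$ and $A_{n+1}^M$ hold, and let $j\in\Lambda_{n+1}$ be $(n+1)$-separated. For each $r$ we have $j-i_r\in D_n$, and the corresponding component of $\alpha^r$ is $x_j(s_r)-x_j'(s_r)$. The derivative of $x_j-x_j'$ is continuous and has modulus at least $\eta_{n+1}$ on $[t_{n+1},1]$. So $|x_j-x_j'|<1/R$ only on an interval of length at most $2/(R\eta_{n+1})$. By (\ref{scales}), this length is less than $\tau/N$. Hence at least $N-2$ trials are admissible.

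\smallskip
{\bf Step 5: conclusion.}
Let $N_r$ be the number of admissible trials among the first $r$. By Step 2, the sequence
$$
(1-26^{-T})^{-N_r}\,\mathbf 1_{\{\text{no success among the first }r\text{ trials}\}}
$$
is a supermartingale for $(\mathcal F_r)$. The probability that at least $N-2$ trials are admissible and none is successful is therefore at most
$$
(1-26^{-T})^{30^T-2}\leq e^{-n}/3.
$$
By Steps 3 and 4, the event $A_{n+1}^M\setminus A_n^M$ is contained in the union of this event and the two exceptional events of Steps 1 and 2.
\end{proof}

\section{Proof of Theorem~\ref{thm2} (non-uniqueness)}
The bounds on the potentials were proved in Lemma~\ref{potentials}. Let $\mathcal A_n$ be the set of pairs $(z,z')\in C(\R;\Omega)^2$ such that, for some $i\in\Lambda_n$,
$$
|p_i(t)-p_i'(t)|\geq\eta_n\qquad\text{for all }t\in[t_n,1].
$$
This set is closed. Let $\Pi_M$ be the law of $(\Phi_{B_M}(\cdot)z^0,\Phi_{B_{M+1}}(\cdot)z^0)$ when $z^0$ has law $\mu$. The sites of $\Lambda_n$ are not frozen when $n\leq M$, so Proposition~\ref{cascade} gives
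\begin{equation}\label{uniform}
\Pi_M(\mathcal A_n)\geq1-2e^{-n},\qquad n_1\leq n\leq M.
\end{equation}
Given $t\in]0,1]$, fix $n\geq\max(n_1,2)$ with $t_n\leq t$, and let $M\to\infty$ in (\ref{uniform}). We see that $\Phi_{B_M}(t)$ is not a Cauchy sequence in measure. This is the second assertion.

By Lemma~\ref{compact}, the sequence $(\Pi_M)$ is tight. Let $\Pi$ be a limit point. By the same lemma, $\Pi$ is concentrated on pairs of solutions with the same initial datum. The flows $\Phi_B$ preserve $\mu$, so both marginals of $\Pi_M$ are invariant under time translations, with law $\mu$ at time $0$. The same is then true for $\Pi$, and we have obtained two stationary solutions $z,z'$. Since $\mathcal A_n$ is closed, (\ref{uniform}) gives $\Pi(\mathcal A_n)\geq1-2e^{-n}$ for all $n\geq n_1$. By the Borel--Cantelli lemma, almost surely $(z,z')\in\mathcal A_n$ for all large $n$. As $t_n\to0$, we get $z(t)\neq z'(t)$ for all $t\in]0,1]$. Conditioning on the initial datum, we see that $\mu$ almost every datum has two distinct solutions. This is the first assertion.

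For the last assertion, define a strongly continuous family of contractions of $L^2(\mu)$ by
$$
(\mathcal P_tf)(z(0))=\E\big[f(z(t))\mid z(0)\big].
$$
For $f\in\mathcal D$, the function $\mathcal Lf$ is bounded and
\begin{equation}\label{dynkin}
\mathcal P_tf=f+\int_0^t\mathcal P_s\mathcal Lf\,ds.
\end{equation}
By stationarity $\int\mathcal Lf\,d\mu=0$. Applying this to products shows that $\mathcal L$ is skew-symmetric. Suppose that its closure is skew-adjoint, and let $\mathcal U_t$ be the unitary group it generates. Identity (\ref{dynkin}) extends to the domain of the closure. For $f$ in this domain, $s\mapsto\mathcal P_s\mathcal U_{t-s}f$ has derivative zero, so $\mathcal P_t=\mathcal U_t$. A conditional expectation which preserves the $L^2$ norm of a random variable leaves it unchanged. Therefore $f(z(t))=(\mathcal U_tf)(z(0))$ almost surely. The same argument applies to $z'$, with the same group. Thus $f(z(1))=f(z'(1))$ almost surely for each $f\in\mathcal D$. A countable subset of $\mathcal D$ separates the points of $\Omega$, so $z(1)=z'(1)$ almost surely. This contradicts the first assertion.\qed

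\section{Concerning other couplings}
\subsection{Exponentially decaying couplings}
The threshold (\ref{osgood}) disappears when the couplings are of short range. The argument is classical, see \cite{LLL,BCDM}, and we recall it for comparison.

\begin{proposition}\label{short}
Assume (\ref{H1}), (\ref{H2}), and $\|V_k\|_{C^2}\leq Ce^{-\gamma|k|}$ for some $\gamma>0$. Then the conclusion of Theorem~\ref{thm1} holds without the assumption (\ref{osgood}).
\end{proposition}
\begin{proof}
Fix $t^*>0$. By (\ref{onesite}), the Borel--Cantelli lemma and (\ref{energy}), for almost every datum all the solutions satisfy $h(z_i(t))\leq C\log(2+|i|)$ on $[0,t^*]$, where $C$ depends on the datum. For two of them, set $\delta(t)=\sup_ie^{-\gamma|i|/2}|q_i(t)-q_i'(t)|$. Treating separately the sites with $|i|\leq N$ and with $|i|>N$, we get
$$
\delta(t)\leq C\int_0^t(t-s)\big((\log N)^C\delta(s)+e^{-\gamma N/4}\big)ds.
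$$
Hence $\delta(t)\leq C\exp(C(\log N)^C-\gamma N/4)$, which tends to zero as $N\to\infty$. The rest is as in Section~2.
\end{proof}

\subsection{Unbounded couplings}
When the couplings are unbounded, the bound (\ref{energy}) is lost. The invariance of the measure can then take its place. The following statement covers, in particular, harmonic couplings with summable coefficients.

\begin{proposition}\label{unbounded}
Assume (\ref{H1}), (\ref{H2}) and (\ref{osgood}). In place of (\ref{H3}), assume that
$$
|\nabla V_k(0,0)|\leq J_k,\qquad|\nabla^2V_k(q,q')|\leq J_k\,\omega\big(U(q)+U(q')\big)^2,\qquad\sum_kJ_k<\infty.
$$
Let $\mu$ be a probability measure on $\Omega$ with $\sup_i\int e^{\beta h(z_i)}d\mu<\infty$ for some $\beta>0$. Let $z,z'$ be two continuous random solutions of the integral form of (\ref{eq}), both of law $\mu$ at every time, with $z(0)=z'(0)$. Then $z=z'$ almost surely.
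\end{proposition}
\begin{proof}
Each term of the force has polynomial growth, so the series in (\ref{eq}) converge in $L^1(\mu)$, uniformly in $i$. Set $a(t)=\sup_i\E|q_i(t)-q_i'(t)|$ and $b(t)=\sup_i\E|p_i(t)-p_i'(t)|$. Consider the difference, at a fixed time, of the pair forces between the sites $i$ and $i+k$. It involves the four energies $h(z_i)$, $h(z_{i+k})$, $h(z_i')$, $h(z_{i+k}')$. The event where all of them are at most $2^n$ contributes at most $CJ_k\,\omega(C_12^n)^2a$ to the expectation. Both solutions have law $\mu$ at that time, so the complementary event contributes at most $CJ_ke^{-\beta2^n/2}$. The on-site force is treated in the same way. Summing over $k$ gives (\ref{ab}), and we conclude as in Section~2.
\end{proof}

\begin{thebibliography}{20}
\bibitem{AA} S. Aubry, G. Abramovici, {\it Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D 43 (1990) 199--219.

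\bibitem{Bo} J. Bourgain, {\it Invariant measures for NLS in infinite volume}, Comm. Math. Phys. 210 (2000) 605--620.

\bibitem{BS} B. Bringmann, G. Staffilani, {\it Invariant Gibbs measures for the one-dimensional quintic nonlinear Schr\"odinger equation in infinite volume}, arXiv:2505.22478.

\bibitem{BCDM} P. Butt\`a, E. Caglioti, S. Di Ruzza, C. Marchioro, {\it On the propagation of a perturbation in an anharmonic system}, J. Stat. Phys. 127 (2007) 313--325.

\bibitem{BM} P. Butt\`a, C. Marchioro, {\it Dynamics of infinite classical anharmonic crystals}, J. Stat. Phys. 164 (2016) 680--692.

\bibitem{DL} R. DiPerna, P.-L. Lions, {\it Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989) 511--547.

\bibitem{ET} P. Erd\H os, P. Tur\'an, {\it On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. 16 (1941) 212--215.

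\bibitem{Ge} H.-O. Georgii, {\it Gibbs measures and phase transitions}, second edition, de Gruyter, 2011.

\bibitem{HWX} F. Huang, J. Wu, H. Xiong, {\it Sharp nonuniqueness for the three-dimensional Vlasov--Poisson system}, arXiv:2612.09784.

\bibitem{KV} I. Koot, C.J.F. van de Ven, {\it Lieb-Robinson bounds in classical oscillating lattice systems}, arXiv:2510.27495.

\bibitem{LLL} O.E. Lanford, J.L. Lebowitz, E.H. Lieb, {\it Time evolution of infinite anharmonic systems}, J. Stat. Phys. 16 (1977) 453--461.

\bibitem{Lo} E.N. Lorenz, {\it The predictability of a flow which possesses many scales of motion}, Tellus 21 (1969) 289--307.

\bibitem{MR} A.A. Mailybaev, A. Raibekas, {\it Spontaneously stochastic Arnold's cat}, arXiv:2111.03666.

\bibitem{MPP} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, {\it Selfadjointness of the Liouville operator for infinite classical systems}, Comm. Math. Phys. 58 (1978) 113--129.

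\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, L. Triolo, {\it Velocity of a perturbation in infinite lattice systems}, J. Stat. Phys. 19 (1978) 499--510.

\bibitem{NV} T.D.H. van Nuland, C.J.F. van de Ven, {\it Classical dynamics of infinite particle systems in an operator algebraic framework}, arXiv:2309.06242.

\bibitem{RS} H. Raz, R. Sims, {\it Lieb-Robinson bounds for classical anharmonic lattice systems}, arXiv:0902.0025.

\bibitem{Yu} V.I. Yudovich, {\it Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid}, Math. Res. Lett. 2 (1995) 27--38.
\end{thebibliography}
\end{document}
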